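\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\alg}{\mathrm{alg}}
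\newcommand{\imp}{\mathrm{imp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\Res}{Res}

\title{Translated modular curves and the interpolation of non-critical adjoint $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be the quadratic character of $K=\Q(\sqrt{-D})$. A theorem of P.-H. Lee interpolates the non-critical values $L(1,\ad(f)\otimes\alpha)$ along a Hida family. We give a short proof, in which the modular curve in Hida's integral formula is replaced by its translates by multiples of $\sqrt{-D}/p$. Integration over these translates commutes with specialization of the weight, and the Euler factor at $p$ comes from a sum of $p$-th roots of unity. No Hida theory over $K$ is assumed.
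\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K$ be the imaginary quadratic field of discriminant $-D$, let $\alpha$ be its character, and let $f$ be a cuspidal elliptic eigenform. The value $L(1,\ad(f)\otimes\alpha)$ is not critical. Hida \cite{H99} nevertheless defined its algebraic part, by expressing it as the integral over a modular curve of the $2$-form attached to the base change $f_K$ and dividing by a period $u_2(f_K)$ of the kind studied by Urban \cite{U95}. Tilouine and Urban \cite{TU} related this number to congruences between $f_K$ and Bianchi forms that are not base changes.

Lee \cite{Lee} interpolated these numbers as $f$ varies in a Hida family, using cohomology with coefficients in $p$-adic measures in the manner of Greenberg--Stevens \cite{GS93}. Hida's integral involves the function $(z_1-z_2)^k$ on $\Z_p^2$, which can be interpolated in $k$ only where $z_1-z_2$ is a unit. Lee truncates it to that locus. The resulting evaluation map does not commute with specialization, and the discrepancy is found by a calculation with $U_p$ on cochains. The class to be evaluated is supplied by Hida theory over $K$ \cite{H93,H94}.

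In neighboring problems one moves the cycle instead. Loeffler and Williams \cite{LW} use unipotent translates of the modular curve in a Bianchi threefold to construct a cyclotomic $p$-adic Asai $L$-function, and the general principle, translation into an open orbit, is developed in \cite{Loe,LRZ,Roc}. Cauchi, Nicole and Rosso \cite{CNR} apply it to twisted adjoint values for totally real quadratic extensions, through norm relations in a tower of Hilbert modular varieties. Wang \cite{Wang} applies it to non-critical twisted adjoint values for unitary groups of odd rank, through completed cohomology and a local Rankin--Selberg computation. We take the idea of translating from these works. Our point is that Lee's theorem needs only translates with denominator $p$, and that these can be handled with no tower, norm relation or local zeta integral.

\subsection{Main result}\label{setting}

Let $p$ be an odd prime that splits in $K$. We fix an isomorphism $\C\cong\Qpb$, which embeds $K$ in $\Q_p$, and the ring of integers $\O$ of a finite extension of $\Q_p$. Put $\Lambda=\O[[\Z_p^\times]]$, and let $\sp_k:\Lambda\to\O$ send the group element $[t]$ to $t^k$. The maps $\sp_k$ with $k\equiv r\pmod{p-1}$ factor through one local factor $\Lambda_r\cong\O[[1+p\Z_p]]$ of $\Lambda$.

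Let $\I$ be a domain finite and flat over $\Lambda_r$. Let $A_r$ be the set of homomorphisms $P:\I\to\Qpb$ that extend $\sp_k$ for some $k=k_P\geq0$ with $k\equiv r\pmod{p-1}$. This set is infinite, and a nonzero element of $\I$ vanishes at only finitely many of its points. ``Almost all'' means all but finitely many.

Let $\mb f=\sum\mb a_nq^n\in\I[[q]]$ be a Hida family \cite{H86} of tame character $\alpha\omega^r$, where $\omega$ is the Teichm\"uller character, and let $N$ be $p$ times its tame level. Thus for $P\in A_r$ the specialization $\mb f_P$ is a normalized ordinary eigenform in $S_{k+2}(N,\alpha)$. In particular $k$ is odd and $pD\mid N$. Let $\Gamma\subset\SL_2(\O_K)$ consist of the matrices that are upper triangular modulo $N$. We keep the two standing assumptions of \cite{Lee}.

\begin{hyp}
The group $\Gamma/\{\pm1\}$ has no torsion, and the forms $\mb f_P$ have cuspidal base change to $K$.
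\end{hyp}

\begin{main}[Lee]
There is an element $\mc L\in\Frac(\I)$ such that, for almost all $P\in A_r$,
\[
\mc L(P)=c_P\cdot\bigl(1-a_p(\mb f_P)^{-2}p^{k+1}\bigr)\,L^\alg(1,\ad(\mb f_P)\otimes\alpha).
\]
Here $L^\alg$ is given by Definition \ref{alg}, and $c_P\in\Qpb^\times$ is the $p$-adic error term of Definition \ref{error}.
\end{main}

This is \cite[Theorem 5.4]{Lee}, with the same error terms. The statement in the introduction of \cite{Lee} is the case $\I=\Lambda_r$, indexed by the weight $k+2$. The $c_P$ are obtained by specializing an $\I$-adic eigenclass; we prove that this class exists, that it is unique up to a scalar, and that $c_P\neq0$ for almost all $P$.

\begin{rem}
Our $L^\alg$ is the normalized period $\mathbb L_k(\widehat\delta_2(f_K))$ of \cite[\S1.3, \S3.1]{Lee}, which is the number interpolated there. The closed formula for it printed in \cite[Proposition 2.11]{Lee} drops the Euler factors of the Asai series at the primes dividing $N$, and we restore them. At the end of Section \ref{family} we show that the factors away from $p$ do not affect the theorem, while the factor at $p$ cannot be omitted.
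\end{rem}

\subsection{Outline}

Put $\tau=\sqrt{-D}$. For $1\leq j\leq p-1$ we translate the upper half-plane inside hyperbolic $3$-space by $j\tau/p$. This has two effects.

\begin{enumerate}[label=(\alph*)]
\item In Hida's Rankin--Selberg integral, the $m$-th term of the Dirichlet series is multiplied by $\zeta^{jm}$, where $\zeta$ is a primitive $p$-th root of unity. Summing over $j$ produces the Euler factor (Section \ref{prelim}).
\item The function $z_1-z_2$ becomes, up to a factor $p$, the function $p(z_1-z_2)-2j\tau$, which is a unit everywhere. Its powers are therefore interpolated exactly (Section \ref{measures}).
\end{enumerate}

So nothing is truncated, and the comparison that occupies \cite[\S4]{Lee} disappears. We also regard Lee's coefficients as scalar measures on a set of polynomials, on the model of \cite{GS93}. Specialization is then integration of $v\mapsto v^k$, and the base-change formalism and equivariance calculations of \cite[\S\S3.2--3.4]{Lee} are not needed.

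In Section \ref{family} we produce the eigenclass. As the theorem concerns almost all weights, the standard contraction argument of Hida and Ash--Stevens \cite{H93,AS97}, which we give in full, reduces this to linear algebra over $\I$. It replaces the universal ordinary Hecke algebra over $K$, its control theorem and its base-change homomorphism. The only facts about Bianchi forms that we quote concern a single classical weight and are collected in Theorem \ref{ESH}.

\subsection{Further directions}

Like \cite{Lee}, we say nothing about the valuations of the $c_P$, and we treat only specializations of Nebentype $\alpha$. For unitary groups of odd rank, the analogous error terms are described in \cite{Wang} by a congruence number and a control defect.

\section{Preliminaries}\label{prelim}

\subsection{Cohomology of the Bianchi threefold}

Let $\mc H_3=\{(x,y):x\in\C,\ y>0\}$, let $\mc H_2\subset\mc H_3$ be the half-plane $x\in\R$, and put $Y=\Gamma\backslash\mc H_3$. Let $\Delta$ be the monoid of nonsingular matrices $\mat abcd\in M_2(\O_K)$ with $N\mid c$ and $d$ prime to $N$. A left $\Delta$-module $M$ on which $-1$ acts trivially defines a local system on $Y$. The groups $H^q_c(Y,M)$ carry commuting Hecke operators
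\[
T(\xi)\phi=\sum_{g\in\{g\in\Delta\,:\,\det g=\xi\}/\Gamma}g\cdot(g^{-1})^*\phi\qquad(0\neq\xi\in\O_K).
\]
For $U=T(p)$ the cosets are represented by $\mat pb01$, with $b$ running over $\O_K/p$.

Let $V_k$ be the module of polynomials that are homogeneous of degree $k$ in each of the pairs $(X_1,Y_1)$ and $(X_2,Y_2)$. A matrix $\mat abcd$ over $K$ acts by the substitution $(X_1,Y_1)\mapsto(dX_1-bY_1,-cX_1+aY_1)$, together with the conjugate substitution on $(X_2,Y_2)$. Write $n(x)=\mat1x01$ and $E_{i_1,i_2}=X_1^{k-i_1}Y_1^{i_1}X_2^{k-i_2}Y_2^{i_2}$. Over a field of characteristic zero, define a linear form $\pr_k$ on $V_k$ by
\[
\pr_k(E_{i,k-i})=(-1)^i\binom ki^{-1},\qquad\pr_k(E_{i_1,i_2})=0\quad\text{if }i_1+i_2\neq k.
\]
The binomial theorem gives
\begin{equation}\label{pr}
\pr_k\bigl((w_1X_1-z_1Y_1)^k(w_2X_2-z_2Y_2)^k\bigr)=(z_1w_2-z_2w_1)^k.
\end{equation}
These products span $V_k$, so $\pr_k$ is invariant under $\SL_2$ acting in the same way on both pairs of variables. It is the Clebsch--Gordan projection used in \cite{H99,Lee}.

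\subsection{Base change and the Eichler--Shimura--Harder isomorphism}

Let $f=\sum a_nq^n\in S_{k+2}(N,\alpha)$ be a normalized eigenform with cuspidal base change. For $\ell\nmid N$ let $\alpha_\ell,\beta_\ell$ be the roots of $X^2-a_\ell X+\alpha(\ell)\ell^{k+1}$, and for $\ell\mid N$ put $\alpha_\ell=a_\ell$ and $\beta_\ell=0$. The coefficients $a(\mf n)$ of $f_K$ are the multiplicative function on ideals of $\O_K$ given by
\begin{equation}\label{bc}
\sum_{n\geq0}a(\mf l^n)X^n=(1-\alpha_\ell^eX)^{-1}(1-\beta_\ell^eX)^{-1}\qquad(\mf l\text{ a prime of norm }\ell^e).
\end{equation}
We abbreviate $a(\xi\O_K)$ to $a(\xi)$. Note that $a(p\xi)=a_p^2\,a(\xi)$, since $p\mid N$.

Put $\mb e(x)=\exp(2\pi\sqrt{-1}\,x)$ and $W_\nu(z)=(\sqrt{-1}\,z/|z|)^{-\nu}K_\nu(4\pi|z|)$, where $K_\nu$ is the modified Bessel function. Other conventions change $W_\nu$ by $(-1)^\nu$; only even $\nu$ will enter our calculation. With $\nu=i_1-i_2$, the $2$-form attached to $f_K$ is
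\begin{multline}\label{delta}
\delta(f_K)=\sum_{0\neq\xi\in\tau^{-1}\O_K}a(\xi\tau)\,\mb e(\tr\xi x)\sum_{0\leq i_1,i_2\leq k}(-1)^{k-i_2}\binom k{i_1}\binom k{i_2}y^{i_1+i_2}\;n(x)E_{i_1,i_2}\\
\cdot\bigl(W_{\nu-1}(\xi y)\,dy\wedge dx-W_\nu(\xi y)\,dx\wedge d\bar x+W_{\nu+1}(\xi y)\,dy\wedge d\bar x\bigr).
\end{multline}

\begin{thm}[Jacquet, Langlands, Harder, Hida]\label{ESH}
The series \eqref{delta} defines a closed $2$-form on $Y$ with values in $V_k(\C)$, rapidly decreasing at every cusp. Its class in $H^2_c(Y,V_k(\C))$ is a basis of the subspace on which $T(\xi)=a(\xi)$ for all $\xi$.
\end{thm}

See \cite{Jac,Lan} for base change, \cite{Har,H94L} for the Eichler--Shimura--Harder isomorphism, its explicit form and multiplicity one, and \cite{Bor} for the fact that rapidly decreasing forms compute $H^*_c$. The same input underlies the definition of the period in \cite[\S2.5]{Lee}.

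\begin{rem}
Three comments match this statement with the usual adelic one. First, $f_K$ is the base-change newform stabilized at the primes dividing $N$. Level $N$ suffices because restriction to $K$ can only enlarge inertia invariants, and multiplies a Swan conductor by at most the ramification index. Second, a cusp form on $Y$ is determined by the first Fourier coefficients of its images under the $T(\xi)$, so principal ideals suffice on the cuspidal part. Third, the rest of $H^2_c$ comes from the boundary, where $T(\xi)$ has eigenvalue $\xi^{k+1}+\bar\xi^{k+1}$ for prime elements $\xi\equiv1\pmod N$. If $f_K$ had these eigenvalues, the $L$-function of one of its twists would have a pole.
\end{rem}

The period $u_2(f_K)\in\C^\times$ is chosen so that $\widehat\delta(f_K)=\delta(f_K)/u_2(f_K)$ generates the $p$-integral classes on this line \cite{U95}. Any such choice will do.

\begin{defn}\label{alg}
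The imprimitive twisted adjoint $L$-function of $f$ and its algebraic part are
\begin{align*}
L^\imp(s,\ad(f)\otimes\alpha)&=\prod_\ell\bigl[(1-\alpha_\ell^2\ell^{-s-k-1})(1-\alpha_\ell\beta_\ell\ell^{-s-k-1})(1-\beta_\ell^2\ell^{-s-k-1})\bigr]^{-1},\\
L^\alg(1,\ad(f)\otimes\alpha)&=N\,(k+1)!\,\Bigl(\frac{\sqrt D}{2\pi}\Bigr)^{k+2}\,\frac{L^\imp(1,\ad(f)\otimes\alpha)}{u_2(f_K)}.
\end{align*}
\end{defn}

\subsection{Translated modular curves}

Let $\Gamma'=\Gamma_1(Np)\subset\SL_2(\Z)$ and $C=\Gamma'\backslash\mc H_2$, oriented by $dy\wedge dx$. Let $d_C$ be the degree of $C$ over $\Gamma_0(N)\backslash\mc H_2$. For $j\in\Z$ put $n_j=n(j\tau/p)$. For $\mat abcd\in\Gamma'$ we have $Np\mid c$ and $p\mid d-a$, so the identity
\[
n(x)\begin{pmatrix}a&b\\c&d\end{pmatrix}n(-x)=\begin{pmatrix}a+xc&b+x(d-a)-x^2c\\c&d-xc\end{pmatrix}
\]
shows that $n_j\Gamma'n_j^{-1}\subset\Gamma$. Hence $n_j$ induces a map
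\[
\iota_j:C\to Y,\qquad(x,y)\mapsto(x+j\tau/p,\,y).
\]
It is proper, since $n_j\in\SL_2(K)$ takes cusps to cusps and horoballs to horoballs.

Suppose that $\lambda:M\to R$ is a homomorphism to an abelian group which is invariant under $n_j\Gamma'n_j^{-1}$. We obtain a map
\begin{equation}\label{integral}
\textstyle\int_j\lambda:\ H^2_c(Y,M)\xrightarrow{\ \iota_j^*\ }H^2_c(C,\iota_j^*M)\xrightarrow{\ \lambda\ }H^2_c(C,R)=R,
\end{equation}
natural in the triple $(M,R,\lambda)$. In particular, we have linear forms
\[
I_j=\textstyle\int_j\,(\pr_k\circ n_j^{-1}):H^2_c(Y,V_k(\C))\to\C.
\]
Hida's linear form, denoted $\mathbb L_k$ in \cite{Lee}, is $d_C^{-1}I_0$.

\subsection{Special value of the twisted adjoint \texorpdfstring{$L$}{L}-function}

The first identity below is Hida's formula \cite{H99}. The proof is his Rankin--Selberg argument, and carrying the index $j$ through it gives the second identity as well.

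\begin{prop}\label{periods}
We have
\begin{align}
I_0(\widehat\delta(f_K))&=d_C\,L^\alg(1,\ad(f)\otimes\alpha),\label{untranslated}\\
\sum_{j=1}^{p-1}I_j(\widehat\delta(f_K))&=(a_p^2p^{-k-1}-1)\,I_0(\widehat\delta(f_K)).\label{translated}
\end{align}
\end{prop}

\begin{proof}
Write $\pr_k(n_j^{-1}\iota_j^*\delta(f_K))=g_j\,y^{-2}dy\wedge dx$. Then $g_j$ is a rapidly decreasing function on $C$, and $I_j(\delta(f_K))$ is the integral of this form. Since $\pr_k\circ n(x)=\pr_k$ for real $x$, formula \eqref{delta} gives
\[
g_j=y^{k+2}\sum_\xi a(\xi\tau)\,\mb e\bigl(\tr\xi(x+j\tau/p)\bigr)\sum_{i=0}^k\binom ki\bigl(W_{2i-k-1}+W_{2i-k+1}\bigr)(\xi y).
\]
The terms constant in $x$ are those with $\tr\xi=0$, that is, $\xi=m/\tau$ with $m\in\Z$. For these, $\sqrt{-1}\,\xi/|\xi|=\pm1$, and the indices $2i-k\pm1$ are even. With $\zeta=\mb e(2/p)$ we get
\[
\int_0^1g_j\,dx=y^{k+2}\sum_{m\neq0}a(m)\zeta^{jm}\,B\Bigl(\frac{4\pi|m|y}{\sqrt D}\Bigr),\qquad B=\sum_{i=0}^k\binom ki(K_{2i-k-1}+K_{2i-k+1}).
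\]
From $\int_0^\infty K_\nu(y)y^{s-1}dy=2^{s-2}\Gamma(\frac{s+\nu}2)\Gamma(\frac{s-\nu}2)$ and Vandermonde's identity, the function $\int_0^\infty B(y)y^{s+k}dy$ is holomorphic for $\mathrm{Re}(s)>0$, and its value at $s=1$ is
\[
2^k(k+1)\sum_{i=0}^k\binom ki\Gamma(i+\tfrac12)\Gamma(k-i+\tfrac12)=2^k\pi\,(k+1)!.
\]
The weight zero Eisenstein series of $\Gamma'$ at the cusp $\infty$, which has width one, has residue $\vol(C)^{-1}$ at $s=1$. Unfolding it against $g_j$ gives
\begin{equation}\label{residue}
I_j(\delta(f_K))=\vol(C)\Res_{s=1}\int_0^\infty\!\!\int_0^1g_j\,y^{s-2}\,dx\,dy=\kappa\Res_{s=1}\sum_{m\neq0}\frac{a(m)\zeta^{jm}}{|m|^{s+k+1}},
\end{equation}
where the pole is at most simple and $\kappa=\frac\pi4\vol(C)\,(k+1)!\,(\sqrt D/2\pi)^{k+2}$.

Put $Z(s)=\sum_{m\geq1}a(m)m^{-s-k-1}$. For $j=0$ the series in \eqref{residue} is $2Z(s)$. The sum $\sum_{j=1}^{p-1}\zeta^{jm}$ equals $p-1$ if $p\mid m$ and $-1$ otherwise. As $a(pm)=a_p^2a(m)$, the series for $1\leq j\leq p-1$ add up to $(a_p^2p^{-s-k}-1)\cdot2Z(s)$. This proves \eqref{translated}.

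By \eqref{bc}, the Euler factor of $Z(s)$ at $\ell$, as a function of $X=\ell^{-s-k-1}$, is
\[
\frac1{1-a_\ell^2X},\qquad\frac{1+\alpha_\ell\beta_\ell X}{(1-\alpha_\ell^2X)(1-\alpha_\ell\beta_\ell X)(1-\beta_\ell^2X)},\qquad\frac1{(1-\alpha_\ell^2X)(1-\beta_\ell^2X)}
\]
for $\ell\mid N$, for split $\ell\nmid N$, and for inert $\ell\nmid N$ respectively. Since $\alpha_\ell\beta_\ell X=\alpha(\ell)\ell^{-s}$ for $\ell\nmid N$,
\[
Z(s)=L^\imp(s,\ad(f)\otimes\alpha)\prod_{\ell\nmid N}(1+\ell^{-s}).
\]
The last product has residue $6\pi^{-2}\prod_{\ell\mid N}(1+\ell^{-1})^{-1}$ at $s=1$, and $\vol(C)=\frac\pi3d_CN\prod_{\ell\mid N}(1+\ell^{-1})$. Substituting these into \eqref{residue} proves \eqref{untranslated}.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic interpolation via measures}\label{measures}

\subsection{Measures and specialization maps}

Consider the compact set of polynomials
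\[
S=\{\,t(X_1-z_1Y_1)(X_2-z_2Y_2):t\in\Z_p^\times,\ z_1,z_2\in\Z_p\,\}\subset V_1(\Z_p).
\]
It is stable under $\Delta$, because $\mat abcd$ acts in these coordinates by
\begin{equation}\label{action}
(t,z_1,z_2)\mapsto\Bigl(t(cz_1+d)(\bar cz_2+\bar d),\ \frac{az_1+b}{cz_1+d},\ \frac{\bar az_2+\bar b}{\bar cz_2+\bar d}\Bigr).
\end{equation}
Let $\mc D=\O[[S]]$ be the module of $\O$-valued measures on $S$. It has commuting actions of $\Delta$ and of $\Lambda$, the latter by scaling $S$. For $k\geq0$ define
\[
\rho_k:\mc D\to V_k(\O),\qquad\rho_k(\mu)=\int_Sv^k\,d\mu(v).
\]
This map is $\sp_k$-semilinear. It is $\Delta$-equivariant because substitution commutes with taking powers.

\begin{rem}
The coordinates identify $\mc D$ with $\Lambda[[\Z_p^2]]$, the module $\mc D(\Lambda)$ of \cite{Lee}. Evaluating on Dirac measures shows that \eqref{action} and $\rho_k$ are the action and the specialization maps used there.
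\end{rem}

\subsection{Evaluation map on families}

Let $1\leq j\leq p-1$. By \eqref{pr}, for $v\in S$ with coordinates $(t,z_1,z_2)$,
\begin{equation}\label{unit}
p^k\,\pr_k(n_j^{-1}v^k)=Q_j(v)^k,\qquad\text{where}\quad Q_j(v)=t\bigl(p(z_1-z_2)-2j\tau\bigr).
\end{equation}
As $p$ is odd and split, $2j\tau\in\Z_p^\times$, so $Q_j$ maps all of $S$ into $\Z_p^\times$. It commutes with scaling, and it is invariant under $n_j\Gamma'n_j^{-1}$ by the case $k=1$ of \eqref{unit}. Pushing measures forward thus gives an invariant $\Lambda$-linear map $Q_{j*}:\mc D\to\Lambda$. Using \eqref{integral}, set
\[
\Phi=\sum_{j=1}^{p-1}{\textstyle\int_j}\,Q_{j*}:H^2_c(Y,\mc D)\to\Lambda.
\]

\begin{prop}\label{commutes}
For every $k\geq0$ we have $\sp_k\circ\Phi=p^k\sum_{j=1}^{p-1}I_j\circ\rho_k$.
\end{prop}

\begin{proof}
Integrating \eqref{unit} against $\mu\in\mc D$ gives $\sp_k(Q_{j*}\mu)=p^k\,\pr_k(n_j^{-1}\rho_k(\mu))$. Now apply the naturality of \eqref{integral}.
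\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function on a Hida family}\label{family}

\subsection{Control at almost all weights}

The manifold $Y$ is the interior of a compact manifold with boundary. A triangulation therefore computes $H^*_c(Y,M)$ by a complex whose terms are finite powers of $M$. If $M$ is an inverse limit of finite $\O[\Delta]$-modules $M_n$, it follows that $H^q_c(Y,M)$ is the inverse limit of the finite groups $H^q_c(Y,M_n)$. So the idempotent $\lim U^{n!}$ is defined, and its images $H^q_{c,\ord}(Y,M)$ fit into long exact sequences. This applies to $\mc D=\varprojlim(\O/p^n)[S\bmod p^n]$ and to its closed subquotients. For $V_k(\Qpb)$, the ordinary part is the sum of the generalized eigenspaces of $U$ with unit eigenvalue.

\begin{prop}\label{control}
The $\I$-module $\mb M=H^2_{c,\ord}(Y,\mc D)\otimes_\Lambda\I$ is finitely generated. For almost all $P\in A_r$, the map $\rho_P=\rho_k\otimes P$ induces a Hecke-equivariant isomorphism
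\[
\mb M\otimes_{\I,P}\Qpb\xrightarrow{\ \sim\ }H^2_{c,\ord}(Y,V_k(\Qpb)).
\]
\end{prop}

\begin{proof}
Let $k\equiv r\pmod{p-1}$, and let $\varpi_k=[1+p]-(1+p)^k$, which generates the kernel of $\sp_k$ on $\Lambda_r$. It is a non-zero-divisor on $\mc D\otimes_\Lambda\Lambda_r=\Lambda_r[[\Z_p^2]]$, with quotient
\[
\mc D_k=\O[[\Z_p^2]]=\varprojlim\,(\O/p^n)[(\Z/p^n)^2].
\]
By \eqref{action} this is a limit of $\Delta$-modules. The map $\rho_k$ factors through $\mc D_k$. Its image $V_k^\circ$ is a lattice in $V_k(\O[1/p])$, because the $v^k$ with $v\in S$ span that space.

Let $J\subset\mc D_k$ be the kernel of $\rho_k$, and let $J_n$ be its image in $(\O/p^n)[(\Z/p^n)^2]$. The total mass of $\mu\in\mc D_k$ is the coefficient of $X_1^kX_2^k$ in $\rho_k(\mu)$, so it vanishes on $J$. A matrix $\mat{p^n}b01$ maps $(\Z/p^n)^2$ to a single point, and hence kills $J_n$. Since $U^n$ is a sum over such matrices, it kills $H^q_c(Y,J_n)$. Thus $J=\varprojlim J_n$ has no ordinary cohomology, and $H^q_{c,\ord}(Y,\mc D_k)=H^q_{c,\ord}(Y,V_k^\circ)$ for all $q$.

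Write $H^q=H^q_{c,\ord}(Y,\mc D)\otimes_\Lambda\Lambda_r$. Multiplication by $\varpi_k$ now gives exact sequences
\[
0\to H^q/\varpi_kH^q\to H^q_{c,\ord}(Y,V_k^\circ)\to H^{q+1}[\varpi_k]\to0.
\]
The middle term is finitely generated over $\O$. By Nakayama's lemma for compact modules, every $H^q$ is finitely generated over $\Lambda_r$. In particular, some nonzero $h\in\Lambda_r$ kills the torsion of $H^3$. Then $H^3[\varpi_k]$ is killed by $\sp_k(h)$, which is nonzero for almost all $k$. Take $q=2$ and tensor with $\Qpb$.
\end{proof}

\subsection{The base-change eigenclass}

Define $\mb a(\xi)\in\I$ by \eqref{bc}, with $a_\ell$ replaced by $\mb a_\ell$ and with $\ell^{k+1}$ replaced by $\ell[\ell]$ for $\ell\nmid N$. Its value at $P\in A_r$ is the coefficient $a(\xi)$ of $(\mb f_P)_K$. An element of $\mb M\otimes_\I\Frac(\I)$ has a denominator in $\I$, so $\rho_P$ can be applied to it for almost all $P$.

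\begin{cor}\label{eigenclass}
The subspace of $\mb M\otimes_\I\Frac(\I)$ on which $T(\xi)=\mb a(\xi)$ for all $\xi$ has dimension one. If $\mc F$ is a basis, then $\rho_P(\mc F)$ is a nonzero multiple of $\widehat\delta((\mb f_P)_K)$ for almost all $P\in A_r$.
\end{cor}

\begin{proof}
As $\End_\I(\mb M)$ is a Noetherian $\I$-module, finitely many of the operators $T(\xi)-\mb a(\xi)$ generate the $\I$-span of all of them. Collect these into a map $T:\mb M\to\mb M^m$. Choose $0\neq h\in\I$ such that $\mb M[1/h]$ and $(\coker T)[1/h]$ are free over $\I[1/h]$. The exact sequence
\[
0\to\ker T\to\mb M\to\mb M^m\to\coker T\to0
\]
splits once $h$ is inverted, so it stays exact under specialization at any $P$ with $P(h)\neq0$. By Proposition \ref{control} and Theorem \ref{ESH}, for almost all $P$ the map $\rho_P$ therefore identifies $(\ker T)\otimes_{\I,P}\Qpb$ with the line through $\widehat\delta((\mb f_P)_K)$. This line lies in the ordinary part, since $U$ acts on it by the unit $a_p(\mb f_P)^2$. Hence the projective module $(\ker T)[1/h]$ has rank one. After replacing $h$ by a multiple, $\mc F$ generates it, and the second assertion follows.
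\end{proof}

\begin{defn}[{cf.\ \cite[Definition 5.3]{Lee}}]\label{error}
Fix a basis $\mc F$ as in Corollary \ref{eigenclass}. For almost all $P\in A_r$, the $p$-adic error term $c_P\in\Qpb^\times$ is determined by
\[
\rho_P(\mc F)=c_P\cdot\widehat\delta((\mb f_P)_K).
\]
\end{defn}

\subsection{Construction of the \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}

Extend $\Phi$ to a linear form on $\mb M\otimes_\I\Frac(\I)$. The Main Theorem is contained in the following statement.

\begin{thm}\label{final}
For any choice of $\mc F$, the element
\[
\mc L=\frac p{d_C\,\mb a_p^2}\,\Phi(\mc F)\in\Frac(\I)
\]
satisfies $\mc L(P)=c_P\,(1-a_p(\mb f_P)^{-2}p^{k+1})\,L^\alg(1,\ad(\mb f_P)\otimes\alpha)$ for almost all $P\in A_r$.
\end{thm}

\begin{proof}
Write $f=\mb f_P$ and $a_p=a_p(f)$. By Proposition \ref{commutes}, Definition \ref{error} and Proposition \ref{periods},
\[
\mc L(P)=\frac{p^{k+1}}{d_C\,a_p^2}\,c_P\sum_{j=1}^{p-1}I_j(\widehat\delta(f_K))=c_P\,\frac{p^{k+1}}{a_p^2}\Bigl(\frac{a_p^2}{p^{k+1}}-1\Bigr)L^\alg(1,\ad(f)\otimes\alpha).\qedhere
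\]
\end{proof}

\begin{rem}
We justify the comment on normalization in \S\ref{setting}; it plays no part in the proof. For $\ell\mid N$ with $\ell\neq p$, the reciprocal of the Euler factor of $L^\imp$ at $s=1$ is the value at $P$ of $1-\mb a_\ell^2\ell^{-2}[\ell]^{-1}\in\I$. So the theorem remains true if these factors are deleted, or if $L^\alg$ is rescaled by a fixed rational number.

Suppose that some $\mc L'\in\Frac(\I)$ satisfied the formula with the factor at $p$ deleted. The $L$-values are nonzero by \cite{Sha}, so $\mc L'/\mc L$ would take the value $1-a_p(\mb f_P)^2p^{-k-2}$, of absolute value $p^{k+2}$, at almost all $P$. Write $\mc L'/\mc L=g/h$ with $g\in\I$ and $h\in\Lambda_r$, and choose $k_0\equiv r\pmod{p-1}$ with $\sp_{k_0}(h)\neq0$. Along $k=k_0+(p-1)p^n$ the values of $g/h$ remain bounded as $n\to\infty$, a contradiction.
\end{rem}

\end{document}
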